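\documentclass[10pt, a4paper, reqno]{amsart}

\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\scP}{\mathscr{P}}
\newcommand{\scS}{\mathscr{S}}
\newcommand{\Cart}{{\mathscr{C}\mathrm{art}}}
\newcommand{\BD}{{\mathrm{B}\mathscr{D}}}
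\newcommand{\opp}{{\mathrm{op}}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Mdl}{\mathrm{Mdl}}
\newcommand{\BSYM}{\mathrm{BSYM}}
\newcommand{\Grb}{\mathrm{Grb}}
\newcommand{\Del}{\mathrm{Del}}
\newcommand{\curv}{\mathrm{curv}}
\newcommand{\scSol}{{\mathbb{S}\mathrm{ol}}}
\newcommand{\scSym}{{\mathbb{S}\mathrm{ym}}}
\newcommand{\scMdl}{{\mathbb{M}\mathrm{dl}}}
\newcommand{\bGamma}{{\boldsymbol{\Gamma}}}
\newcommand{\textint}{{\textstyle\int}}
\newcommand{\qen}{\hfill$\triangleleft$}

\begin{document}

\title[A direct proof of the equivalence theorem for higher moduli]
{Moduli of Higher Geometric Structures:\\
a Direct Proof of the Equivalence Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 MSC. Primary: 53C08. Secondary: 18N50, 18N60, 58D27.}
\keywords{Moduli stacks; higher symmetries; left fibrations; gerbes; gauge fixing}

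\begin{abstract}
We give a short proof of the theorem of Bunk and Shahbazi that a moduli $\infty$-prestack of higher geometric data is unchanged when part of the background is forgotten along a morphism which is bijective on connected components.
One of the two moduli objects is a full simplicial subset of the other, and lifting one edge along a Kan fibration shows that it meets every component.
The argument needs only injectivity on components, and it yields a necessary and sufficient condition for the comparison morphism to be an equivalence.

In the second part we check the hypothesis for higher $\U(1)$-connections by means of one exact sequence.
This recovers the equivalences of moduli in higher Maxwell theory and NSNS supergravity.
\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

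In~\cite{BS} Bunk and Shahbazi set up a moduli theory for fields which live on a higher geometric structure $\cG$, such as a gerbe, over a manifold $M$.
Their moduli $\infty$-prestack is the homotopy quotient of the solutions on $\cG$ by a smooth higher group of symmetries of $\cG$.
In applications one has to decide where the background ends and the fields begin.
The B-field of NSNS supergravity, for example, can be regarded as a connection on a gerbe or, as in~\cite{BPS}, as a curving on a gerbe whose connective structure has been fixed.
These choices lead to different spaces of fields and to different symmetry groups.
The main theorem%
\footnote{It is announced in Section~2.1.3 of~\cite{BS}, proven in Sections~8.1 and~8.2, and singled out as the main theorem in Section~16.3.}
of~\cite{BS} states that the quotients nevertheless agree, provided that forgetting the extra background is a bijection on equivalence classes.

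The original proof, which is the only one known to us, passes through an auxiliary object.
Each of the two moduli objects is first enlarged so as to contain all solutions whose background is merely equivalent to the given one, and an analysis of essential images shows that the two enlargements coincide.
It remains to see that enlarging does no harm.
For this, the delooped symmetry group is shown to be categorically equivalent to a component of the presheaf of backgrounds.
A comparison of the Joyal and covariant model structures turns this into a covariant equivalence, which is then transported along a right Quillen functor and through a homotopy pullback square.
The result is a zig-zag of covariant equivalences.

Here we compare the two moduli objects with each other, and none of these steps is needed.
Both are \emph{full} simplicial subsets of one simplicial set, and the vertices of the first are among those of the second.
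A full simplicial subset of a Kan complex has the same higher homotopy groups as the ambient complex.
All that is left is to move a given solution, by a gauge transformation, to one with the prescribed extra background.
This is a lifting problem for a single edge.

The principle at work is classical: restricting a groupoid to a set of objects which meets every orbit does not change its quotient stack (see~\cite[Ch.~5]{MM} for Lie groupoids).
A related $\infty$-categorical statement is the orbit-stabiliser theorem of Beardsley and Fox~\cite{BF}.
Fullness also appears in~\cite[Sec.~7.1]{BS}, where it is applied to the symmetry group.
All definitions concerning symmetries and moduli below are those of~\cite{BS}.
Our contribution is the direct comparison and the sharp criterion which results from it.
We use no result of~\cite{BS}.
Beyond elementary facts on Kan complexes, the proof of the main theorem relies only on the standard dictionary between left fibrations and $\infty$-presheaves, in which the moduli objects are defined; it is recorded in Appendix~\ref{app:left fibrations}.

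%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Overview of main results}
\label{sec:overview}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Equivalences of moduli $\infty$-prestacks}

Fix a manifold $M$, and let $\Cart$ be the category of cartesian spaces, i.e.~of manifolds diffeomorphic to some $\RR^n$.
For $c \in \Cart$, let $\Diff(M)(c)$ be the group of smooth families $\varphi = (\varphi_t)_{t \in c}$ of diffeomorphisms of $M$.
The category $\BD$ has the same objects as $\Cart$.
Its morphisms $c' \to c$ are the maps
\[
	(f, \varphi) \colon c' \times M \longrightarrow c \times M\,,
	\qquad
	(t,m) \longmapsto \big( f(t), \varphi_t(m) \big)\,,
\]
where $f \colon c' \to c$ is smooth and $\varphi \in \Diff(M)(c')$.

A moduli problem in the sense of~\cite{BS} is a sequence $\Sol \hookrightarrow \Conf \to \Fix$ of projectively fibrant simplicial presheaves on $\BD$, which describe solutions, configurations and backgrounds.
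The second morphism is a projective fibration.
The first is objectwise the inclusion of a union of connected components; one calls $\Sol$ a \emph{solution presheaf}.
Such an inclusion is a Kan fibration, so the composite $p \colon \Sol \to \Fix$ is a projective fibration.
Only this composite will matter.

A background is a vertex $\cG \in \Fix(\RR^0)$.
Its pullback along $(c \to \RR^0, 1_M)$ is the constant family $\cG_c \in \Fix(c)$.
We set
\[
	\Diff_{[\cG]}(M)(c) \coloneqq \big\{ \varphi \in \Diff(M)(c) \, \big| \, (1_c, \varphi)^* \cG_c \simeq \cG_c \big\}\,.
\]
A morphism of smooth $\infty$-groups $\Phi \colon \bGamma \to \Diff_{[\cG]}(M)$ determines a smooth $\infty$-group $\scSym_\Phi(\cG)$ of lifts of elements of $\bGamma$ to $\cG$.
This group acts on the fibre $\scSol(\cG)$ of $p$ over $\cG$, and the \emph{moduli $\infty$-prestack} is the quotient
\[
	\scMdl_\Phi(\cG) = \scSol(\cG) /\!\!/ \scSym_\Phi(\cG)
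	\quad \in \scP(N\Cart)\,.
\]
Section~\ref{sec:moduli} contains the precise definitions.
We prove the following (Theorem~\ref{st:equivalence}):

\begin{theorem}[Bunk--Shahbazi]
\label{st:intro:equivalence}
Let $\Sol \hookrightarrow \Conf \to \Fix_0$ be a moduli problem, and let $q \colon \Fix_0 \to \Fix_1$ be a projective fibration with projectively fibrant target.
Suppose that $\pi_0 \Fix_0(c) \to \pi_0 \Fix_1(c)$ is bijective for every $c$.
Let $\cG_0 \in \Fix_0(\RR^0)$ and $\cG_1 = q(\cG_0)$.
Then $\Diff_{[\cG_0]}(M) = \Diff_{[\cG_1]}(M)$, and every morphism of smooth $\infty$-groups $\Phi \colon \bGamma \to \Diff_{[\cG_0]}(M)$ gives rise to a canonical equivalence
\[
	\scMdl_\Phi(\cG_0) \simeq \scMdl_\Phi(\cG_1)
	\qquad \text{in } \scP(N\Cart)\,.
\]
\end{theorem}

The same argument describes what happens without any assumption on connected components (Theorem~\ref{st:criterion}):

\begin{theorem}
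If the hypothesis on $\pi_0$ is dropped from Theorem~\ref{st:intro:equivalence}, there is still a canonical monomorphism $\scMdl_\Phi(\cG_0) \to \scMdl_\Phi(\cG_1)$.
It is an equivalence if and only if every family of solutions whose image in $\Fix_1$ is equivalent to the constant family $\cG_1$ has image in $\Fix_0$ equivalent to the constant family $\cG_0$.
\end{theorem}

In particular, whether this morphism is an equivalence does not depend on $\Phi$.

\subsection{Applications to higher $\U(1)$-connections}

For $n$-gerbes and $0 \leq l \leq k \leq n$, passing from a $k$-connection to its underlying $l$-connection satisfies the hypothesis of Theorem~\ref{st:intro:equivalence} (Proposition~\ref{st:forgetting}).
Thus any part of a gerbe connection below its top degree can be moved into the background without affecting the moduli (Corollary~\ref{st:gerbe moduli}).
This covers the equivalences for higher Maxwell theory and NSNS supergravity found in~\cite{BS}.
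Example~\ref{eg:flat} gives an equivalence which is detected by the sharp criterion but not by the original one.

\subsection*{Notation}

\begin{itemize}
\item $N$ is the nerve, $\scS$ is the $\infty$-category of spaces, and $\scP(N\Cart)$ is the $\infty$-category of functors $N\Cart^\opp \to \scS$.
Its group objects are the \emph{smooth $\infty$-groups}.
Its \emph{monomorphisms} are the morphisms which are objectwise equivalences onto a union of components.

\item A \emph{projective fibration} of simplicial presheaves is an objectwise Kan fibration.

\item For vertices $x,y$ of a Kan complex, $x \simeq y$ means that they lie in the same component or, equivalently, that there is an edge $x \to y$.

\item The fibre of a map of simplicial sets $E \to B$ over a vertex $b$ is written $E_{|b}$.

\item $\textint F \to N\BD^\opp$ is the rectification of a simplicial presheaf $F$ on $\BD$ (see Appendix~\ref{app:left fibrations}).
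\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\part{The equivalence theorem}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Moduli $\infty$-prestacks as full simplicial subsets}
\label{sec:moduli}

In this section we write down the simplicial sets which define symmetry groups and moduli $\infty$-prestacks, and we check that they are left fibrations over $N\Cart^\opp$.

\subsection{Full simplicial subsets}

A simplicial subset $E' \subset E$ is \emph{full} if it contains every simplex of $E$ whose vertices all lie in $E'$.
Preimages of full simplicial subsets are full.

\begin{lemma}
\label{st:full}
Let $E' \subset E$ be a full simplicial subset.
\begin{enumerate}
\item Let $\pi \colon E \to B$ be a left fibration.
Suppose that, for each vertex $v \in E'$, each edge of $B$ starting at $\pi(v)$ lifts to an edge of $E'$ starting at $v$.
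Then $E' \to B$ is a left fibration.

\item If $E$ is a Kan complex, then so is $E'$, and the inclusion is a homotopy equivalence onto the union of those components of $E$ which meet $E'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n \geq 2$, a horn $\Lambda^n_k$ contains all vertices of $\Delta^n$, so any filler in $E$ of such a horn in $E'$ lies in $E'$.
The case $n = 1$ holds by assumption in~(1), and by using degenerate edges in~(2).
This proves~(1) and the first claim of~(2).

An edge between vertices of $E'$ lies in $E'$, so $\pi_0 E' \to \pi_0 E$ is injective.
For a vertex $v \in E'$ and $n \geq 1$, the elements of $\pi_n(E,v)$ are represented by $n$-simplices, and the homotopies between them by $(n{+}1)$-simplices, all of whose vertices equal $v$~\cite[Sec.~I.7]{GJ}.
These simplices lie in $E'$, so $\pi_n(E',v) = \pi_n(E,v)$.
Whitehead's theorem completes the proof.
\end{proof}

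\subsection{Symmetries and solutions}

Let $p \colon \Sol \to \Fix$ be a projective fibration between projectively fibrant simplicial presheaves on $\BD$, and let $\cG \in \Fix(\RR^0)$.
Let $\BD[\cG] \subset \BD$ be the subcategory of those morphisms $(f, \varphi)$ for which $\varphi$ belongs to $\Diff_{[\cG]}(M)$.
Since $(f, \varphi) = (f, 1_M) \circ (1_{c'}, \varphi)$ and $(f, 1_M)^* \cG_c = \cG_{c'}$, we have
\begin{equation}
\label{eq:invariance}
	u^* \cG_c \simeq \cG_{c'}
	\qquad \text{for every morphism } u \colon c' \to c \text{ of } \BD[\cG]\,.
\end{equation}

As in~\cite[Sec.~7.1]{BS}, we specify $\Phi \colon \bGamma \to \Diff_{[\cG]}(M)$ by its delooping.
This consists of a left fibration $Q \to N\Cart^\opp$ with exactly one vertex in each fibre, together with a map
\[
	\phi \colon Q \longrightarrow N\BD[\cG]^\opp \subset N\BD^\opp
\]
over $N\Cart^\opp$.
Every $\Phi$ has such a presentation (Remark~\ref{rmk:presentations}).
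We identify the vertices of $Q$ with the cartesian spaces.
For a simplicial presheaf $F$ on $\BD$, put
\[
	F_\phi \coloneqq Q \times_{N\BD^\opp} \textint F\,.
\]
The description of $\textint F$ in Appendix~\ref{app:left fibrations} gives the following:
\begin{itemize}
\item The fibre of $F_\phi \to Q$ over $c$ is $F(c)$.
Hence the fibre of $F_\phi \to N\Cart^\opp$ over $c$ contains $F(c)$ and has the same vertices.

\item An edge of $F_\phi$ from $x \in F(c)$ to $x' \in F(c')$ consists of an edge $\gamma$ of $Q$ from $c$ to $c'$ and an edge $\phi(\gamma)^* x \to x'$ in $F(c')$.
\end{itemize}

\begin{definition}
\label{def:moduli}
With the data above, we define two simplicial sets:
\begin{enumerate}
\item $\BSYM_\phi(\cG) \subset \Fix_\phi$ is the full simplicial subset on the vertices $\cG_c$, for $c \in \Cart$.

\item $\Mdl_\phi(\cG) \subset \Sol_\phi$ is its preimage under $p_\phi \colon \Sol_\phi \to \Fix_\phi$.
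That is, it is the full simplicial subset on the vertices $x \in \Sol(c)$ with $p(x) = \cG_c$, for $c \in \Cart$.
\end{enumerate}
\end{definition}

\begin{remark}
\label{rmk:same objects}
These are the simplicial sets denoted $\BSYM^{\mathrm{rev}}_\phi(\cG)$ and $\textint \Sol^{\mathscr{D}[\cG]}_\phi(\cG)$ in~\cite[Secs.~7.1, 8.1]{BS}.
There the full simplicial subset on the $\cG_c$ is formed before pulling back along $\phi$, and its preimage is taken in two stages.
This gives the same result, because preimages of full simplicial subsets are full and pullbacks paste.
\qen
\end{remark}

\begin{lemma}
\label{st:left fibrations}
All three maps $\Mdl_\phi(\cG) \to \BSYM_\phi(\cG) \to Q \to N\Cart^\opp$ are left fibrations.
\end{lemma}

\begin{proof}
By Theorem~\ref{st:dictionary}(1) and base change, $p_\phi$ and $\Fix_\phi \to Q$ are left fibrations.
The first map is a base change of $p_\phi$.
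For the second, let $\gamma$ be an edge of $Q$ from $c$ to $c'$.
By~\eqref{eq:invariance} there is an edge $\phi(\gamma)^* \cG_c \to \cG_{c'}$ in $\Fix(c')$.
It lifts $\gamma$ to $\BSYM_\phi(\cG)$, so Lemma~\ref{st:full}(1) applies.
The third map is a left fibration by assumption.
\end{proof}

The objects of Section~\ref{sec:overview} are now defined as follows~\cite[Secs.~7.1, 8.2]{BS}.
The fibres of $\BSYM_\phi(\cG) \to N\Cart^\opp$ are Kan complexes with one vertex, and their loop groups, with the multiplication reversed, form $\scSym_\Phi(\cG)$.
The action of this group on $\scSol(\cG)$ is the functor $\BSYM_\phi(\cG) \to \scS$ which classifies the first map in Lemma~\ref{st:left fibrations}.
The quotient $\scMdl_\Phi(\cG)$ is the left Kan extension of that functor to $N\Cart^\opp$.
By Theorem~\ref{st:dictionary}(3), this means that
\begin{equation}
\label{eq:presentation}
	\scMdl_\Phi(\cG)
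	\quad \text{classifies the left fibration} \quad
	\Mdl_\phi(\cG) \longrightarrow N\Cart^\opp\,.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparing moduli $\infty$-prestacks}
\label{sec:comparison}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now prove the two theorems of Section~\ref{sec:overview}.
Throughout this section,
\[
	\Sol \xrightarrow{\ p\ } \Fix_0 \xrightarrow{\ q\ } \Fix_1
\]
are morphisms of projectively fibrant simplicial presheaves on $\BD$ such that $p$ and $qp$ are projective fibrations.
This includes the situation of Theorem~\ref{st:intro:equivalence}.
Let $\cG_0 \in \Fix_0(\RR^0)$ and $\cG_1 = q(\cG_0)$, so that $q(\cG_{0,c}) = \cG_{1,c}$ for all $c$.
As $q$ commutes with pullback along diffeomorphisms, we have $\Diff_{[\cG_0]}(M) \subset \Diff_{[\cG_1]}(M)$, with equality if $q$ is objectwise injective on $\pi_0$.
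Hence a morphism $\Phi \colon \bGamma \to \Diff_{[\cG_0]}(M)$, presented by $\phi$, defines moduli for both backgrounds.

If $p(x) = \cG_{0,c}$, then $qp(x) = \cG_{1,c}$.
By Definition~\ref{def:moduli} we therefore have inclusions of full simplicial subsets
\begin{equation}
\label{eq:inclusion}
	\Mdl_\phi(\cG_0) \subset \Mdl_\phi(\cG_1) \subset \Sol_\phi\,.
\end{equation}
By~\eqref{eq:presentation}, the first of these defines a morphism in $\scP(N\Cart)$,
\[
	\iota \colon \scMdl_\Phi(\cG_0) \longrightarrow \scMdl_\Phi(\cG_1)\,.
\]

\begin{theorem}
\label{st:equivalence}
If $\pi_0 \Fix_0(c) \to \pi_0 \Fix_1(c)$ is injective for every $c$, then $\iota$ is an equivalence.
In particular, Theorem~\ref{st:intro:equivalence} holds.
\end{theorem}

\begin{proof}
Fix $c \in \Cart$, and let $K_0 \subset K_1 \subset K$ be the fibres of~\eqref{eq:inclusion} over the vertex $c$ of $N\Cart^\opp$.
These are full inclusions of Kan complexes, and $\Sol(c) \subset K$.
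Equivalences are detected on fibres (Theorem~\ref{st:dictionary}(2)), so by Lemma~\ref{st:full}(2) it suffices to show that $K_0$ meets every component of $K_1$.

A vertex of $K_1$ is a vertex $x \in \Sol(c)$ with $q(p(x)) = q(\cG_{0,c})$.
By injectivity there is an edge $p(x) \to \cG_{0,c}$ in $\Fix_0(c)$.
Lift it along the Kan fibration $p$ to an edge $x \to y$ in $\Sol(c)$.
Then $p(y) = \cG_{0,c}$, so $y \in K_0$.
Both ends of the lifted edge lie in $K_1$, and so, by fullness, does the edge.
\end{proof}

\begin{remark}
The image of the edge $x \to y$ under $qp$ is a loop at $\cG_{1,c}$.
This loop is the gauge transformation of $\cG_1$ which brings the solution $x$ into the gauge prescribed by $\cG_0$.
\qen
\end{remark}

\begin{remark}
The morphism $\iota$ is the canonical equivalence of~\cite{BS}.
Indeed, that equivalence is defined by a zig-zag of inclusions $\Mdl_\phi(\cG_0) \hookrightarrow Z \hookleftarrow \Mdl_\phi(\cG_1)$ of simplicial subsets of $\Sol_\phi$, and these form a strictly commutative triangle with the first inclusion in~\eqref{eq:inclusion}.
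That inclusion lies over $Q$ and covers the map $\BSYM_\phi(\cG_0) \to \BSYM_\phi(\cG_1)$ induced by $q$.
For a longer sequence $\Fix_0 \to \Fix_1 \to \Fix_2$, the comparison maps compose strictly.
\qen
\end{remark}

\begin{theorem}
\label{st:criterion}
Without any hypothesis on $\pi_0$, the morphism $\iota$ is a monomorphism.
It is an equivalence if and only if, for every $c \in \Cart$ and every vertex $x \in \Sol(c)$,
\begin{equation}
\label{eq:criterion}
	qp(x) \simeq \cG_{1,c}
	\quad \Longrightarrow \quad
	p(x) \simeq \cG_{0,c}\,.
\end{equation}
\end{theorem}

\begin{proof}
We keep the notation $K_0 \subset K_1$.
The first claim is Lemma~\ref{st:full}(2).
For the second, we show that the component of a vertex $x \in K_1$ meets $K_0$ exactly when $p(x) \simeq \cG_{0,c}$.
If $p(x) \simeq \cG_{0,c}$, we lift an edge as in the previous proof.
Conversely, an edge of $K_1$ from $y \in K_0$ to $x$ provides a morphism $u \colon c \to c$ of $\BD[\cG_0]$ and an edge $u^*y \to x$ in $\Sol(c)$.
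Applying $p$ and using~\eqref{eq:invariance}, we find $p(x) \simeq u^* \cG_{0,c} \simeq \cG_{0,c}$.

Thus $\iota$ is an equivalence if and only if~\eqref{eq:criterion} holds for those $x$ with $qp(x) = \cG_{1,c}$.
Since $qp$ is a projective fibration, every $x$ with $qp(x) \simeq \cG_{1,c}$ is joined by an edge in $\Sol(c)$ to such a vertex.
The claim follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\part{Applications to higher $\U(1)$-connections}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Forgetting part of a gerbe connection}

In this section we verify the hypothesis of Theorem~\ref{st:equivalence} for $n$-gerbes with $k$-connection, a notion which goes back to Gajer~\cite{Gajer}.
Nothing in Part~1 depends on this material.

Let $\Omega^{j,v}$ be the sheaf on $c \times M$ of smooth $j$-forms along the fibres of $c \times M \to c$, and let $\dd^v$ be the fibrewise de Rham differential.
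The vertical Deligne complex is
\[
	\Del_k = \big( \underline{\U(1)} \xrightarrow{\ \dd^v \log\ } \Omega^{1,v} \xrightarrow{\ \dd^v\ } \cdots \xrightarrow{\ \dd^v\ } \Omega^{k,v} \big)\,,
\]
where the sheaf $\underline{\U(1)}$ of smooth $\U(1)$-valued functions has cohomological degree zero.
Let $C_k(c)$ be the total complex of global sections of the Godement resolution of $\Del_k$~\cite[Ch.~II]{Godement}.
It computes the hypercohomology $\HH^*(c \times M; \Del_k)$.
Morphisms of $\BD$ send fibres to fibres, so pulling back germs makes $C_k$ a strict presheaf on $\BD$.

\begin{definition}
For $0 \leq k \leq n+1$, the simplicial presheaf $\Grb^n_{\nabla|k}$ of \emph{families of $n$-gerbes with $k$-connection} is the Dold-Kan construction of the chain complex
\[
	Z^{n+1}(C_k) \longleftarrow C_k^n \longleftarrow \cdots \longleftarrow C_k^0\,,
\]
with the cocycles $Z^{n+1}(C_k)$ in degree zero.
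For $l \leq k$, we write $p^k_l \colon \Grb^n_{\nabla|k} \to \Grb^n_{\nabla|l}$ for the morphism induced by the projection $\Del_k \to \Del_l$.
\end{definition}

These presheaves take values in simplicial abelian groups, so they are projectively fibrant, and
\begin{equation}
\label{eq:pi_0}
	\pi_0 \Grb^n_{\nabla|k}(c) = \HH^{n+1}(c \times M; \Del_k)\,.
\end{equation}
Taking Godement cochains is exact, so $C_k \to C_l$ is degreewise surjective.
Hence $p^k_l$ comes from a chain map which is surjective in positive degrees, and it is a projective fibration~\cite[Sec.~III.2]{GJ}.

\begin{remark}
In~\cite[Sec.~10]{BS} the Deligne complex is resolved by \v{C}ech cochains.
We use Godement cochains because they involve no choice of covering.
Proposition~\ref{st:forgetting} and Corollary~\ref{st:gerbe moduli} hold, with the same proofs, in any projectively fibrant model in which the $p^k_l$ are projective fibrations and~\eqref{eq:pi_0} holds compatibly with them.
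\qen
\end{remark}

The next statement is from~\cite[Sec.~12]{BS}.
Its proof is the usual fine-sheaf argument for smooth Deligne cohomology (compare~\cite[Sec.~1.5]{Brylinski}), applied to one form degree at a time.

\begin{proposition}
\label{st:forgetting}
For $0 \leq l \leq k \leq n$, the morphism $p^k_l$ is objectwise bijective on $\pi_0$.
\end{proposition}

\begin{proof}
We may assume that $l = k-1$.
For any $k \geq 1$, the kernel of $\Del_k \to \Del_{k-1}$ is $\Omega^{k,v}$, placed in degree $k$.
This gives an exact sequence of cohomology groups of $c \times M$,
\begin{equation}
\label{eq:exact sequence}
	\rmH^{n+1-k}(\Omega^{k,v})
	\longrightarrow \HH^{n+1}(\Del_k)
	\longrightarrow \HH^{n+1}(\Del_{k-1})
	\longrightarrow \rmH^{n+2-k}(\Omega^{k,v})\,.
\end{equation}
The sheaf $\Omega^{k,v}$ is a module over the smooth functions on $c \times M$, so it is fine.
For $k \leq n$ both outer terms are in positive degree and therefore vanish.
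\end{proof}

\section{Moduli of higher Maxwell, NSNS and flat solutions}

We finally couple the gerbe connection to further fields.
Let $E \to E'$ be a morphism of presheaves of sets on $\BD$.
Here $E$ describes the further fields, and $E'$ describes those among them which belong to the background.

\begin{corollary}
\label{st:gerbe moduli}
Let $\Sol \subset \Grb^n_{\nabla|n+1} \times E$ be a solution presheaf, and let $0 \leq l \leq k \leq n$.
Let $(\cG, \cA^{(k)})$ be a vertex of $\Grb^n_{\nabla|k}(\RR^0)$, with image $(\cG, \cA^{(l)})$ under $p^k_l$, and let $e \in E'(\RR^0)$.
For every morphism of smooth $\infty$-groups $\Phi \colon \bGamma \to \Diff_{[\cG, e]}(M)$, the comparison morphism
\[
	\iota \colon \scMdl_\Phi(\cG, \cA^{(k)}, e) \longrightarrow \scMdl_\Phi(\cG, \cA^{(l)}, e)
\]
is an equivalence.
\end{corollary}

\begin{proof}
Take $\Fix_0 = \Grb^n_{\nabla|k} \times E'$ and $\Fix_1 = \Grb^n_{\nabla|l} \times E'$.
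Maps of discrete simplicial sets are Kan fibrations, so $\Sol \to \Fix_0 \to \Fix_1$ are projective fibrations.
By Proposition~\ref{st:forgetting} for $p^k_0$, the groups $\Diff_{[\cG, \cA^{(k)}, e]}(M)$ and $\Diff_{[\cG, e]}(M)$ agree.
By the same proposition for $p^k_l$, Theorem~\ref{st:equivalence} applies.
\end{proof}

Applying $\dd^v$ to the top term of $\Del_{n+1}$ defines the curvature homomorphism
\[
	\curv \colon \pi_0 \Grb^n_{\nabla|n+1}(c) \longrightarrow \Omega^{n+2,v}(c \times M)\,,
\]
which is natural on $\BD$.
Consequently, any diffeomorphism-invariant system of fibrewise equations in the curvature and the fields in $E$ cuts out a solution presheaf.

\begin{example}
Corollary~\ref{st:gerbe moduli} contains the following equivalences from~\cite[Secs.~14.2, 16.3]{BS}.
\begin{enumerate}
\item Let $E$ be the presheaf of families of metrics $g$ of a fixed signature, and impose the equation $\dd_g^* \curv = 0$.
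We obtain the equivalences of higher Maxwell moduli, with the metric fixed if $E' = E$ and varying if $E' = *$.

\item Let $n = k = 1$ and $l = 0$.
Let $E$ consist of families of pairs of a Riemannian metric and a closed 1-form, let $E' = *$, and impose the NSNS equations.
Then the moduli $\infty$-prestack of solutions on a gerbe is equivalent to that of solutions on the same gerbe with any fixed connective structure.
\qen
\end{enumerate}
\end{example}

\begin{example}
\label{eg:flat}
Condition~\eqref{eq:criterion} is strictly weaker than injectivity on $\pi_0$.
Let $n \geq 1$, and let $M$ be closed, with $\dim M \geq n+2$ and $\rmH^{n+1}(M; \RR) = 0$; for instance, $M = S^{n+2}$.
Take $q = p^{n+1}_n$, let $\Sol \subset \Fix_0 = \Grb^n_{\nabla|n+1}$ be given by $\curv = 0$, and let $\cG_0$ be flat.
By~\eqref{eq:exact sequence} with $k = n+1$, the kernel of $q$ on $\pi_0$ consists of the classes of forms $\omega \in \Omega^{n+1,v}(c \times M)$.
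The class of $\omega$ has curvature $\dd^v \omega$.
Since $M$ carries non-closed $(n{+}1)$-forms, this kernel is non-zero.

Now let $x \in \Sol(c)$ satisfy $q(x) \simeq \cG_{1,c}$.
Then $[x] - [\cG_{0,c}]$ is the class of some $\omega$ with $\dd^v \omega = 0$.
Choose a Riemannian metric on $M$, with Green's operator $G$.
By Hodge theory, the smooth family $\eta = \dd^* G \omega$ satisfies $\dd^v \eta = \omega$.
Thus $\omega$ is a coboundary in the Deligne complex, and $x \simeq \cG_{0,c}$.
By Theorem~\ref{st:criterion}, $\iota$ is an equivalence.
\qen
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix

\section{Rectification and left fibrations}
\label{app:left fibrations}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This appendix states the published results which translate between simplicial presheaves, left fibrations and $\infty$-presheaves.
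A \emph{left fibration} is a map of simplicial sets with the right lifting property against $\Lambda^n_k \hookrightarrow \Delta^n$ for $0 \leq k < n$.
Left fibrations are closed under composition and base change.

Let $F$ be a simplicial presheaf on a small category $\mathscr{C}$.
Its \emph{rectification}, or relative nerve, is a simplicial set $\textint F$ over $N\mathscr{C}^\opp$ (see~\cite[Sec.~3.2.5]{Lurie} and~\cite[Sec.~4]{HM}; the latter denotes it by $r^*F$).
An $n$-simplex of $\textint F$ consists of a chain
\[
	c_0 \xleftarrow{\ u_1\ } c_1 \xleftarrow{\ u_2\ } \cdots \xleftarrow{\ u_n\ } c_n
\]
in $\mathscr{C}$ and $i$-simplices $x_i$ of $F(c_i)$, for $0 \leq i \leq n$, such that $u_i^* x_{i-1} = d_i x_i$ for $i \geq 1$.
The fibre of $\textint F$ over $c$ is $F(c)$.

\begin{theorem}
\label{st:dictionary}
Let $A$ be an $\infty$-category.
\begin{enumerate}
\item \emph{\cite[Sec.~4]{HM}}
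If $F \to F'$ is a projective fibration, then $\textint F \to \textint F'$ is a left fibration.
In particular, $\textint F \to N\mathscr{C}^\opp$ is a left fibration if $F$ is projectively fibrant.

\item \emph{\cite[Thm.~7.8.9]{Cisinski}, \cite[Sec.~2.3]{HM}}
The $\infty$-category of functors $A \to \scS$ is presented by the covariant model structure on simplicial sets over $A$, in which all objects are cofibrant and the fibrant objects are the left fibrations.
The fibres of a left fibration are Kan complexes, and they are the values of the functor which classifies it.
A map of left fibrations over $A$ presents an equivalence if and only if it is a homotopy equivalence on each fibre.

\item \emph{\cite[Prop.~6.1.14]{Cisinski}}
Let $X \to B$ and $\pi \colon B \to A$ be left fibrations, the first classified by $T \colon B \to \scS$.
Then their composite is classified by the left Kan extension $\pi_! T$.
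\end{enumerate}
\end{theorem}

\begin{remark}
\label{rmk:presentations}
The convention of~\cite{BS} that $\Phi$ is given by a pair $(Q, \phi)$ is no restriction.
The left fibration $N\BD[\cG]^\opp \to N\Cart^\opp$ is classified by the delooping of the opposite group of $\Diff_{[\cG]}(M)$.
By Theorem~\ref{st:dictionary}(2), the corresponding delooping of $\Phi$ is represented by a map $Q' \to N\BD[\cG]^\opp$ of left fibrations over $N\Cart^\opp$, where $Q'$ has connected fibres.
Choose one vertex in each fibre, and let $Q \subset Q'$ be the full simplicial subset on these vertices.
An edge of $N\Cart^\opp$ lifts to an edge of $Q'$ starting at the chosen vertex.
After composing with an edge in the fibre over its target, the lift also ends at the chosen vertex.
By Lemma~\ref{st:full}, $Q \to N\Cart^\opp$ is a left fibration and $Q \hookrightarrow Q'$ is a fibrewise homotopy equivalence.
\qen
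\end{remark}

\end{document}
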